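# Localization of binding for anisotropic inverse-square potentials: the exact criterion and a sharp two-dipole Hardy inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felli, Marchini and Terracini gave a sufficient condition for positivity of Schrödinger operators to persist when two potentials with anisotropic inverse-square tails are placed far apart. We replace it by an exact asymptotic formula, valid for any number of potentials, and deduce a necessary and sufficient criterion. We also obtain an explicit criterion and prove it optimal in every dimension $N\ge3$. Finally, we prove a sharp Hardy inequality for two opposite dipoles. It implies that any finite family of individually subcritical dipoles can be placed and oriented so that the operator is positive definite.

## 1. Introduction

### Notation

Let $N\ge3$, $\alpha=(N-2)/2$ and $X=\mathcal D^{1,2}(\mathbb R^N)$. For a real measurable $V$, put

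$$
\|V\|_*=\sup_{u\in X\setminus\{0\}}\frac{\int |V|u^2}{\int|\nabla u|^2},
\qquad
\Lambda(V)=\sup_{u\in X\setminus\{0\}}\frac{\int Vu^2}{\int|\nabla u|^2}.
$$

We always assume $\|V\|_*<\infty$. The form of $-\Delta-V$ is *positive definite* if $\Lambda(V)<1$. It takes negative values exactly when $\Lambda(V)>1$. The quantity $\mu(V)$ of [FMT2] equals $1-\Lambda(V)$.

For $h\in L^\infty(\mathbb S^{N-1})$, write $U_h(x)=h(x/|x|)|x|^{-2}$ and $\Lambda(h)=\Lambda(U_h)$. We say that $V$ *has tail* $h$ if

$$
\omega_V(R):=\|(V-U_h)\mathbf 1_{\{|x|>R\}}\|_*\longrightarrow0\qquad(R\to\infty).
$$

The class $\mathcal V$ of [FMT2] consists of sums of finitely many truncated inverse-square poles, a term $U_h\mathbf 1_{\{|x|>R\}}$, and a function in $L^{N/2}\cap L^\infty$, with all angular coefficients subcritical. By the Hardy and Sobolev inequalities, such a potential has tail $h$.

A pair $V_1,V_2$ with $\Lambda(V_1),\Lambda(V_2)<1$ *localizes* if $\Lambda(V_1+V_2(\cdot-y))<1$ for all large $|y|$.

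The unit dipole is $D(x)=x_N/|x|^3$, and the critical dipole moment is $\lambda_*=1/\Lambda(D)$. For $N=3$, $\lambda_*\approx1.2786$. This numerical value is not used in any proof.

### Previously known results

Localization was proved by Simon [S] for compactly supported potentials and extended by Pinchover [P]. Their results do not cover inverse-square tails.

For *isotropic* poles and tails, [FMT1, Theorem 1.5] proves localization when $\Lambda(h_1+h_2)<1$. It follows [FMT1, Theorem 1.1] that $-\Delta-\sum\lambda_i|x-a_i|^{-2}$ is positive definite for some distinct poles if and only if every $\lambda_i<\alpha^2$ and $\sum\lambda_i<\alpha^2$.

For *anisotropic* potentials in $\mathcal V$, [FMT2] proves the following.

* (Theorem 1.6.) A pair with tails $h_1,h_2$ localizes if
$$
\|h_1^+\|_\infty+\|h_2^+\|_\infty<\alpha^2. \tag{1}
$$
* (Proposition 5.2, Example 1.5.) The condition $\Lambda(h_1+h_2)<1$ is necessary. For $N\ge4$ it is not sufficient: there is an example in which positivity fails along one direction.
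* (Propositions 1.1, 1.2.) Dipoles of magnitudes $\lambda_i>0$ give a positive definite form in every configuration if $\sum\lambda_i<\lambda_*$. For this to hold in at least one configuration, $\max\lambda_i<\lambda_*$ is necessary.

Later work treats isotropic fractional operators [FMO], and semiboundedness and self-adjointness for infinitely many truncated dipoles [GMNT, AG]. To my knowledge, the three statements above have remained the best results on these questions.

### New results

**Theorem 1 (exact formula).** Let $V_1,\dots,V_m$ have tails $h_1,\dots,h_m$, with $m\ge2$. There is a constant $C$ such that, whenever $d=\min_{i\ne j}|y_i-y_j|\ge8$,

$$
\left|\Lambda\Big(\sum_jV_j(\cdot-y_j)\Big)-\max\Big\{\Lambda(V_1),\dots,\Lambda(V_m),\ \Lambda\Big(\sum_jU_{h_j}(\cdot-y_j)\Big)\Big\}\right|
\le C\Big(\frac1{\log^2d}+\sum_j\omega_{V_j}(d^{1/3})\Big).
$$

For two tails and $e\in\mathbb S^{N-1}$, put $K(e)=\Lambda(U_{h_1}+U_{h_2}(\cdot-e))$. By scaling, Theorem 1 gives, uniformly in $e$,

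$$
\lim_{t\to\infty}\Lambda(V_1+V_2(\cdot-te))=\max\{\Lambda(V_1),\Lambda(V_2),K(e)\}. \tag{2}
$$

**Theorem 2 (criteria).** Let $\Lambda(h_1),\Lambda(h_2)<1$. Consider pairs $V_1,V_2$ with these tails and with $\Lambda(V_1),\Lambda(V_2)<1$.

(a) Every such pair localizes if and only if $K(e)<1$ for all $e$. For each individual pair, this condition is equivalent to
$$\limsup_{|y|\to\infty}\Lambda(V_1+V_2(\cdot-y))<1.$$

(b) Suppose that
$$
\Lambda(h_1)+\Lambda(h_2)\le1. \tag{3}
$$
Then a pair localizes if and only if $\Lambda(h_1+h_2)<1$. In particular, it always localizes when (3) is strict.

Since $\Lambda(h)\le\|h^+\|_\infty/\alpha^2$, part (b) contains Theorem 1.6 of [FMT2]. For dipole tails of magnitudes $\lambda_1,\lambda_2$ in $\mathbb R^3$, condition (1) reads $\lambda_1+\lambda_2<1/4$, whereas (b) allows $\lambda_1+\lambda_2<\lambda_*$.

**Theorem 3 (optimality).** Let $N\ge3$, $a,b>0$ and $0<\kappa<a+b$. There are smooth $h_1,h_2$ such that

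$$
\Lambda(h_1)\le a,\qquad\Lambda(h_2)\le b,\qquad\Lambda(h_1+h_2)\le\max\{a,b\},
$$

and $\Lambda(U_{h_1}+U_{h_2}(\cdot-y))>\kappa$ for **every** $y\ne0$.

Take any $a,b<1$ with $a+b>1$, and $\kappa=1$. This shows that the constant $1$ in (3) cannot be increased. It also shows that, in every dimension, the necessary conditions of [FMT2] can hold while no placement of two distinct poles gives a nonnegative form.

For dipoles, we obtain explicit sharp results.

**Theorem 4 (dipoles).** Let $N\ge3$ and $t>0$.

(a) Two dipoles pointing away from each other satisfy the one-dipole Hardy inequality with no loss in the constant. That is, for $\lambda_1,\lambda_2\ge0$,
$$
\Lambda\big(\lambda_1D(\cdot-te_N)-\lambda_2D\big)=\frac{\max\{\lambda_1,\lambda_2\}}{\lambda_*}.
$$

(b) For all $\lambda_1,\dots,\lambda_k\in\mathbb R$,
$$
\inf_{a_1,\dots,a_k\ \mathrm{distinct}}\Lambda\Big(\sum_i\lambda_iD(\cdot-a_i)\Big)
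=\frac1{\lambda_*}\max\Big\{|\lambda_1|,\dots,|\lambda_k|,\Big|\sum_i\lambda_i\Big|\Big\}.
$$

(c) Given $\lambda_1,\dots,\lambda_k>0$, there are distinct points $a_i$ and unit vectors $\mathbf d_i$ for which
$$
-\Delta-\sum_i\lambda_i\frac{(x-a_i)\cdot\mathbf d_i}{|x-a_i|^3}
$$
is positive definite if and only if $\max_i\lambda_i<\lambda_*$.

Part (b) is the analogue of [FMT1, Theorem 1.1] for parallel and antiparallel dipoles. Part (c) closes the gap between Propositions 1.1 and 1.2 of [FMT2] concerning the existence of a positive configuration.

The orientation in (a) matters.

**Theorem 5.** For $N=3$ and $t>0$, we have $\Lambda(D-D(\cdot-te_N))>1/\lambda_*$.

Thus, in $\mathbb R^3$, two equal and slightly subcritical dipoles that point at each other produce negative spectrum at every distance, although their total moment is zero.

### Standard tools

We use the IMS formula [CFKS]. If $\chi_j$ are finitely many Lipschitz functions with $\sum\chi_j^2=1$, then

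$$
\sum_j\int|\nabla(\chi_ju)|^2=\int|\nabla u|^2+\int\sum_j|\nabla\chi_j|^2u^2. \tag{4}
$$

It was applied to isotropic multipolar Hardy inequalities in [BDE]. We also use the ground state identity: for smooth $F>0$ and smooth compactly supported $g$,

$$
\int|\nabla g|^2+\int\frac{\Delta F}{F}g^2=\int F^2|\nabla(g/F)|^2. \tag{5}
$$

The idea of overlapping cones in Section 5 comes from [FMT2, Example 1.5].

## 2. Preliminaries

The functional $\Lambda$ is subadditive and positively homogeneous. It is invariant under rigid motions and under $V\mapsto t^2V(t\,\cdot)$. Its supremum may be taken over smooth compactly supported functions that vanish near any given finite set.

For a nonempty open set $\Omega$, let $\Lambda(V;\Omega)$ be the same supremum restricted to functions vanishing outside $\Omega$. Rapidly oscillating test functions show that $\Lambda(V;\Omega)\ge0$. Also,

$$
|\Lambda(V;\Omega)-\Lambda(V';\Omega)|\le\|(V-V')\mathbf 1_\Omega\|_*. \tag{6}
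$$

The substitution $u(x)=|x|^{-\alpha}w(s,\theta)$, with $s=\log|x|$ and $\theta=x/|x|$, identifies $X$ with $H^1(\mathbb R\times\mathbb S^{N-1})$. It gives

$$
\int|\nabla u|^2=\iint\big(w_s^2+|\nabla_\theta w|^2+\alpha^2w^2\big),
\qquad \int U_hu^2=\iint hw^2. \tag{7}
$$

**Lemma 6.** Let $h\in L^\infty(\mathbb S^{N-1})$.

(i) We have
$$
\Lambda(h)=\sup_{\psi\in H^1(\mathbb S^{N-1})\setminus\{0\}}\frac{\int h\psi^2}{\int(|\nabla\psi|^2+\alpha^2\psi^2)}. \tag{8}
$$
If $\Lambda(h)>0$, the supremum defining $\Lambda(U_h)$ is not attained in $X$.

(ii) For $R>1$ and $A_R=\{R<|x|<R^2\}$,
$$\Lambda(U_h;A_R)\ge\Lambda(h)\Big(1+\frac{\pi^2}{\alpha^2\log^2R}\Big)^{-1}.$$

(iii) $\|U_h\|_*\le C_N\|h\|_{L^{N/2}(\mathbb S^{N-1})}$.

(iv) If $V$ has tail $h$, then $\Lambda(V)\ge\Lambda(h)$, and every translate of $V$ has tail $h$.

*Proof.* Let $a\ge0$ be the right side of (8). By (7),

$$\int U_hu^2\le a\Big(\int|\nabla u|^2-\iint w_s^2\Big).$$

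So $\Lambda(h)\le a$. If $a>0$, a function with quotient $a$ must have $w_s=0$, and hence $w=0$.

Now take $w=\sin(\pi s/\log R)\,\psi(\theta)$ for $\log R<s<2\log R$, and $w=0$ elsewhere. This gives (ii) with $a$ in place of $\Lambda(h)$. Letting $R\to\infty$ proves (i) and (ii).

Part (iii) follows from (8) applied to $|h|$, Hölder's inequality, and the embedding $H^1(\mathbb S^{N-1})\subset L^{2N/(N-2)}$.

For (iv), we have $\Lambda(V)\ge\Lambda(U_h;A_R)-\omega_V(R)$, and we let $R\to\infty$. For the claim about translates, it suffices to treat $V=U_h$. If $h$ is smooth, then $U_h(x-y)-U_h(x)=O(|x|^{-3})$ at infinity, and Hardy's inequality applies. The general case follows by approximating $h$ in $L^{N/2}$ and using (iii). ∎

## 3. Proof of Theorem 1

Put $R=d^{1/3}\ge2$, so that $R^2\le d/2$. Let $B=B(0,R^2)$, $U_j=U_{h_j}$, and

$$\varepsilon=(\log R)^{-2}+\sum_j\omega_{V_j}(R).$$

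We write $A\approx A'$ if $|A-A'|\le C\varepsilon$, with $C$ independent of the points $y_j$.

**Step 1: a partition.** Let $c_1,\dots,c_l$, with $l\le m$, have mutual distances at least $d$. We claim that for every $W$ whose norm $\|W\|_*$ is bounded independently of the $y_j$,

$$
\Lambda(W)\approx M:=\max\Big\{\max_j\Lambda(W;c_j+B),\ \Lambda\Big(W;\mathbb R^N\setminus\bigcup_j\overline{B(c_j,R)}\Big)\Big\}. \tag{9}
$$

Clearly $0\le M\le\Lambda(W)$. Let $\vartheta(r)$ equal $0$ for $r\le R$ and $\pi/2$ for $r\ge R^2$, and be affine in $\log r$ in between. Put

$$\chi_j=\cos\vartheta(|x-c_j|),\qquad \chi_0=\prod_{j=1}^l\sin\vartheta(|x-c_j|).$$

The balls $c_j+B$ are disjoint. Hence $\sum_{j\ge0}\chi_j^2=1$ and

$$\sum_{j\ge0}|\nabla\chi_j|^2\le\frac{\pi^2}{4\log^2R}\sum_{j\ge1}|x-c_j|^{-2}.$$

By (4) and Hardy's inequality,

$$\int Wu^2=\sum_j\int W(\chi_ju)^2\le M\Big(1+\frac C{\log^2R}\Big)\int|\nabla u|^2.$$

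This proves (9).

**Step 2: one potential.** Lemma 6(ii) and (6) give

$$
\Lambda(h_j)\approx\Lambda(U_j;A_R)\approx\Lambda(V_j;A_R)\le\Lambda(V_j;B). \tag{10}
$$

Apply (9) to $V_j$ with the single centre $0$. The exterior term is at most $\Lambda(h_j)+\varepsilon$. By (10), therefore,

$$
\Lambda(V_j)\approx\Lambda(V_j;B). \tag{11}
$$

**Step 3: the sums.** Let $V=\sum V_j(\cdot-y_j)$, $U=\sum U_j(\cdot-y_j)$ and $\Omega=\mathbb R^N\setminus\bigcup\overline{B(y_j,R)}$. By (6), $\Lambda(V;\Omega)\approx\Lambda(U;\Omega)$.

If $x\in y_j+B$ and $i\ne j$, then $|x-y_i|>d/2>R$, and

$$|U_i(x-y_i)|\le4\|h_i\|_\infty d^{-2}\le4\|h_i\|_\infty R^{-2}|x-y_j|^{-2}.$$

So the restrictions of $U_i(\cdot-y_i)$ and $V_i(\cdot-y_i)$ to $y_j+B$ have $\|\cdot\|_*$-norm at most $C\varepsilon$. Now (6), (9) and (11) give

$$
\Lambda(V)\approx\max\{\max_j\Lambda(V_j),\Lambda(U;\Omega)\},\qquad
\Lambda(U)\approx\max\{\max_j\Lambda(U_j;B),\Lambda(U;\Omega)\}.
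$$

Since $\Lambda(U_j;B)\le\Lambda(h_j)\le\Lambda(V_j)$, we conclude that $\Lambda(V)\approx\max\{\max_j\Lambda(V_j),\Lambda(U)\}$. ∎

## 4. Proof of Theorem 2

**(a)** For a rotation $O$, we have $K(Oe)=\Lambda(U_{h_1\circ O}+U_{h_2\circ O}(\cdot-e))$. Rotations act continuously on $L^{N/2}(\mathbb S^{N-1})$, so $K$ is continuous by Lemma 6(iii). Thus $K<1$ everywhere if and only if $\max K<1$.

The statement about an individual pair now follows from (2), and so does sufficiency. If $K(e)\ge1$ for some $e$, then the pair $U_{h_1},U_{h_2}$ does not localize, by scaling.

**(b)** By Lemma 6(iv), $V_1+V_2(\cdot-y)$ has tail $h_1+h_2$. This gives necessity.

Conversely, let $\Lambda(h_1+h_2)<1$, and put $a=\Lambda(h_1)$ and $b=\Lambda(h_2)$. Subadditivity gives $K\le a+b\le1$. By part (a), it remains to exclude $K(e)=1$.

Suppose $K(e)=1$. Then $a+b=1$, and $a>0$ because $b<1$. Put $W=U_{h_1}+U_{h_2}(\cdot-e)$. Choose a weakly convergent sequence $u_n\in X$ with

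$$\int|\nabla u_n|^2=1,\qquad\int Wu_n^2\to1.$$

Necessarily $\int U_{h_1}u_n^2\to a$. The form $a\int|\nabla u|^2-\int U_{h_1}u^2$ is continuous and nonnegative, hence weakly lower semicontinuous. It therefore vanishes at the weak limit. By Lemma 6(i) that limit is zero, so $u_n\to0$ in $L^2_{\rm loc}$.

Choose $R$ with $b':=\Lambda(h_1+h_2)+\omega_W(R)<1$. Take Lipschitz functions with $\chi_1^2+\chi_2^2+\chi_3^2=1$ such that:

* $\chi_1$ has compact support and vanishes near $e$;
* $\chi_2$ has compact support and vanishes near $0$;
* $\chi_3\ge0$ vanishes on $B(0,R)$.

The functions $\chi_1^2U_{h_2}(\cdot-e)$, $\chi_2^2U_{h_1}$ and $|\nabla\chi_j|^2$ are bounded and compactly supported. Their integrals against $u_n^2$ thus tend to zero. By (4),

$$\int Wu_n^2\le\max\{a,b,b'\}+o(1).$$

This maximum is less than $1$, a contradiction. ∎

## 5. Proof of Theorem 3

We construct potentials supported in finitely many thin cones. The cones are arranged so that, after any nonzero translation, some cone of the second potential nearly coincides with a cone of the first at some height.

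Put $n=N-1$, and write points as $(\xi,z)\in\mathbb R^n\times\mathbb R$.

**Step 1: the cross-section.** Fix a nonzero $\varphi\in C_c^\infty(\{|\zeta|<1/4\})$ on $\mathbb R^n$, with $\varphi\ge0$. For $M>0$, put

$$w=-\frac{M\Delta\varphi}{1+M\varphi}.$$

For a finite set $P\subset\mathbb Z^n$, let $w_P=\sum_{p\in P}w(\cdot-p)$. The supports are disjoint, so $w_P=-\Delta F/F$ with $F=1+M\sum_{p\in P}\varphi(\cdot-p)$. By (5),

$$
\int w_Pg^2\le\int|\nabla g|^2\qquad(g\in C_c^\infty(\mathbb R^n)). \tag{12}
$$

Identity (5) also gives

$$\int|\nabla\varphi|^2-\int w\varphi^2=\int\frac{|\nabla\varphi|^2}{(1+M\varphi)^2}\longrightarrow0\qquad(M\to\infty).$$

We can therefore fix $M$, and then $\varepsilon\in(0,1/4)$, so that

$$
\int\big[a\tau^{-2}w(\zeta/\tau)+b\,w(\zeta+\vartheta)\big]\varphi(\zeta)^2\,d\zeta>\kappa\int|\nabla\varphi|^2 \tag{13}
$$

whenever $|\tau-1|\le\varepsilon$ and $\vartheta\in\mathbb R^n$ satisfies $|\vartheta|\le\varepsilon$.

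**Step 2: the cones.** Apply Dirichlet's simultaneous approximation theorem to unit vectors. It gives $R\ge1$ such that, for every $v\in\mathbb R^n\setminus\{0\}$, there are $t>0$ and $q\in\mathbb Z^n$ with

$$
0<|q|\le R,\qquad|tv-q|\le\varepsilon. \tag{14}
$$

Choose $p_*\in\mathbb Z^n$ with $|p_*|\ge2(R+1)/\varepsilon$. The sets

$$P_1=\{0,p_*\},\qquad P_2=\{p+q:\ p\in P_1,\ q\in\mathbb Z^n,\ 0<|q|\le R\}$$

are disjoint. For $z>0$, define

$$T_1(\xi,z)=az^{-2}w_{P_1}(\xi/z),\qquad T_2(\xi,z)=bz^{-2}w_{P_2}(\xi/z),$$

and set $T_j=0$ for $z\le0$. These functions are smooth off the origin and homogeneous of degree $-2$.

For a suitable $i\in\{1,2\}$,

$$aw_{P_1}+bw_{P_2}=\min\{a,b\}\,w_{P_1\cup P_2}+|a-b|\,w_{P_i}.$$

Apply (12), rescaled, on each horizontal slice. For $u\in C_c^\infty(\mathbb R^N)$, we obtain

$$
\begin{gathered}
\int T_1u^2\le a\int|\nabla_\xi u|^2,\qquad
\int T_2u^2\le b\int|\nabla_\xi u|^2,\\
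\int(T_1+T_2)u^2\le\max\{a,b\}\int|\nabla_\xi u|^2.
\end{gathered}\tag{15}
$$

**Step 3: every translation produces an overlap.** Let $y=(y',y_N)\ne0$. Choose $p\in P_1$ for which $v=y_Np-y'$ is longer. The two candidates differ by $y_Np_*$. Hence $v\ne0$ and $|v|\ge|y_N||p_*|/2$.

Take $t,q$ from (14), and set

$$\vartheta=tv-q,\qquad\tau=1+ty_N,\qquad z_0=\tau/t.$$

Then $|\tau-1|\le2t|v|/|p_*|\le\varepsilon$. Moreover, $z_0>0$ and $z_0-y_N=1/t>0$. For $\xi=z_0p+\zeta/t$,

$$\frac{\xi}{z_0}=p+\frac\zeta\tau,\qquad\frac{\xi-y'}{z_0-y_N}=p+q+\zeta+\vartheta.$$

If $|\zeta|\le1/4$, then $|\zeta/\tau|$ and $|\zeta+\vartheta|$ are at most $1/2$. So only the terms centred at $p\in P_1$ and $p+q\in P_2$ contribute, and

$$T_1(\xi,z_0)+T_2(\xi-y',z_0-y_N)=t^2\big[a\tau^{-2}w(\zeta/\tau)+b\,w(\zeta+\vartheta)\big].$$

Take $u(\xi,z)=\varphi(t(\xi-z_0p))\chi(z)$, where $\chi\not\equiv0$ is smooth and supported sufficiently close to $z_0$. The support of $u$ avoids $0$ and $y$. By (13) and continuity in $z$,

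$$
\int\big(T_1+T_2(\cdot-y)\big)u^2>\kappa\int\big(|\nabla_\xi u|^2+\delta^2u_z^2\big) \tag{16}
$$

holds for $\delta=0$. With the same $u$, it then holds for all small $\delta$ and all nearby $y$.

By compactness of the unit sphere, there is a single $\delta>0$ such that every unit vector $y$ admits a test function satisfying (16).

**Step 4: rescaling.** Define $h_j$ by $U_{h_j}(x',z)=\delta^{-2}T_j(x'/\delta,z)$. Under the substitution $x'=\delta\xi$, the inequalities (15) give the three required upper bounds. Inequality (16) gives

$$\Lambda\big(U_{h_1}+U_{h_2}(\cdot-(\delta y',y_N))\big)>\kappa\qquad(|y|=1).$$

Every nonzero vector is a positive multiple of some such $(\delta y',y_N)$. Scale invariance finishes the proof. ∎

## 6. Proof of Theorem 4

We first record that

$$
\lambda_*\ge(N-1)\alpha\ge1. \tag{17}
$$

This follows from an eigenvalue bound in [AG], which for $N=3$ goes back to [HG]. For a direct proof, note that $F=\exp(\alpha\theta_N)$ satisfies

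$$(-\Delta_{\mathbb S^{N-1}}+\alpha^2)F=\big((N-1)\alpha\theta_N+\alpha^2\theta_N^2\big)F\ge(N-1)\alpha\theta_NF.$$

Now apply (5) on the sphere, and then (8).

Put

$$D_1=D(\cdot-e_N/2),\quad D_2=-D(\cdot+e_N/2),\quad r_1=|x-e_N/2|,\quad r_2=|x+e_N/2|.$$

The key step is a partition of unity whose entire localization error is offset by the repulsive parts of the two dipoles.

**Lemma 7.** There are Lipschitz functions $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$ such that, away from the poles,

$$
|\nabla\chi_1|^2+|\nabla\chi_2|^2\le\Gamma:=-\chi_1^2D_2-\chi_2^2D_1.
$$

*Proof.* Let $\sigma=r_1+r_2\ge1$, $\eta=r_2-r_1\in[-1,1]$ and $S=(1+\sigma)/2$. Define

$$\chi_1=\frac{S+\eta}{\sqrt{2(S^2+\eta^2)}},\qquad\chi_2=\frac{S-\eta}{\sqrt{2(S^2+\eta^2)}}.$$

Introduce the nonnegative quantities $\varepsilon=S-1=\sigma-S$, $p=\eta^2$, $q=1-p$, and

$$P=S\sigma-p=q+3\varepsilon+2\varepsilon^2,\qquad Q=\sigma^2-p=q+4S\varepsilon=4r_1r_2.$$

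The law of cosines gives

$$\nabla\sigma\cdot\nabla\eta=0,\qquad|\nabla\sigma|^2=\frac{4(\sigma^2-1)}Q=\frac{16S\varepsilon}Q,\qquad|\nabla\eta|^2=\frac{4q}Q.$$

Hence

$$
|\nabla\chi_1|^2+|\nabla\chi_2|^2=\frac{|S\nabla\eta-\eta\nabla S|^2}{(S^2+p)^2}=\frac{4S(q+\varepsilon)}{Q(S^2+p)^2}. \tag{18}
$$

Since $\sigma\eta=2x_N$,

$$-D_2=\frac{4(1+\sigma\eta)}{(\sigma+\eta)^3},\qquad-D_1=\frac{4(1-\sigma\eta)}{(\sigma-\eta)^3}.$$

Use the identities

$$(S\pm\eta)(\sigma\mp\eta)=P\pm\varepsilon\eta,\qquad(1\pm\sigma\eta)(\sigma\mp\eta)=\sigma q\pm4S\varepsilon\eta.$$

They yield

$$
\Gamma=\frac{4\big[\sigma q(P^2+p\varepsilon^2)+8S\varepsilon^2pP\big]}{(S^2+p)Q^3}\ge\frac{4PH}{(S^2+p)Q^3}, \tag{19}
$$

where, by direct expansion,

$$H:=\sigma qP+8S\varepsilon^2p=(q+\varepsilon)Q-2\varepsilon p(q-2S\varepsilon).$$

By (18) and (19), it suffices to show that $(S^2+p)PH\ge S(q+\varepsilon)Q^2$. Since $\sigma\le S^2$ and $\varepsilon\le P/3$,

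$$SQ=\sigma P+p\varepsilon\le(S^2+p/3)P.$$

It therefore suffices to show that the following quantity is nonnegative:

$$
(S^2+p)H-(S^2+p/3)(q+\varepsilon)Q=\frac{2p}3\Big[(q+\varepsilon)Q-3\varepsilon(S^2+p)(q-2S\varepsilon)\Big].
$$

This is clear if $q\le2S\varepsilon$. If $q>2S\varepsilon$, then $S^2+p=2+\varepsilon(2+\varepsilon)-q<2$. In that case the bracket is at least

$$(q+\varepsilon)(q+4\varepsilon)-6\varepsilon(q-2\varepsilon)=q^2-q\varepsilon+16\varepsilon^2\ge0.\qquad∎$$

**Lower bounds in Theorem 4.** Consider a finite sum $V$ of dipoles with distinct poles. Near one pole, all other terms are bounded. Concentrating test functions there gives $\Lambda(V)\ge|\lambda_i|/\lambda_*$, whatever the orientations.

In (b), $V$ has tail $(\sum\lambda_i)\theta_N$. Lemma 6(iv) therefore also gives $\Lambda(V)\ge|\sum\lambda_i|/\lambda_*$. This proves the lower bounds in (a) and (b), and necessity in (c).

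**Proof of (a).** By scaling and translation, it suffices to treat $\lambda_1D_1+\lambda_2D_2$. Lemma 7 shows that $\Gamma\ge0$, so $\Gamma\le\lambda_*\Gamma$ by (17). Let $u$ be smooth and compactly supported away from the poles. By (4), Lemma 7 and the one-dipole inequality,

$$
\begin{aligned}
\int|\nabla u|^2&\ge\int|\nabla(\chi_1u)|^2+\int|\nabla(\chi_2u)|^2-\lambda_*\int\Gamma u^2\\
&\ge\lambda_*\int(\chi_1^2D_1+\chi_2^2D_2-\Gamma)u^2=\lambda_*\int(D_1+D_2)u^2.
\end{aligned}
$$

Thus $\Lambda(D_1+D_2)\le1/\lambda_*$. If $\lambda_1\ge\lambda_2$, write

$$\lambda_1D_1+\lambda_2D_2=\lambda_2(D_1+D_2)+(\lambda_1-\lambda_2)D_1$$

and use subadditivity. The other case is symmetric.

**Proof of (b).** Let $L=\max\{|\lambda_1|,\dots,|\lambda_k|,|\sum\lambda_i|\}$, and fix $\beta>L/\lambda_*$. Call a subset $J\subset\{1,\dots,k\}$ *good* if both of the following hold:

* its moment $m_J=\sum_{i\in J}\lambda_i$ satisfies $|m_J|\le L$;
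* its dipoles can be placed at distinct points so that their sum $V_J$ satisfies $\Lambda(V_J)<\beta$.

Singletons are good. We show that, in any partition of $\{1,\dots,k\}$ into at least two good sets, some two parts $I,J$ have a good union.

If two moments have opposite signs, choose $m_I>0>m_J$. Then $|m_I+m_J|\le L$, and part (a) gives

$$
\Lambda\big(m_ID(\cdot-e_N)+m_JD\big)\le L/\lambda_*. \tag{20}
$$

Otherwise, choose any two parts. Then $|m_I|+|m_J|\le|\sum\lambda_i|\le L$, and (20) follows from subadditivity.

The potentials $V_I$ and $V_J$ have tails $m_I\theta_N$ and $m_J\theta_N$. By (2) and (20), $\Lambda(V_I(\cdot-te_N)+V_J)<\beta$ for large $t$. The poles are also distinct for large $t$, so $I\cup J$ is good.

After $k-1$ mergers, the whole index set is good. Letting $\beta\downarrow L/\lambda_*$ proves (b).

**Proof of (c).** Choose signs $s_i=\pm1$ successively, each opposite to the sign of the preceding partial sum of the $s_j\lambda_j$. If that sum is zero, choose either sign. Then $|\sum s_i\lambda_i|\le\max\lambda_i$. Take $\mathbf d_i=s_ie_N$ and apply (b). ∎

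## 7. Proof of Theorem 5

Let $N=3$, $\lambda=\lambda_*$ and $V=-D_1-D_2$. We must find $u\in X$ with $\int|\nabla u|^2<\lambda\int Vu^2$. We transfer the problem to a cylinder and use the classical slowly varying test function for one-dimensional binding.

**Step 1: the angular ground state.** On $\mathbb S^2$, write $c=\theta_3$ and $\rho=(1+c)/2\in[0,1]$. The trial function $1+2c/3$ in (8) has quotient $(4/9)/(7/12)$. Hence

$$
\lambda\le21/16<11/8. \tag{21}
$$

By compactness, the supremum (8) for $h=c$ is attained. A maximizer is the positive ground state $\psi$ of

$$
(-\Delta_{\mathbb S^2}+\tfrac14-\lambda c)\psi=0. \tag{22}
$$

It is axially symmetric and real analytic on the sphere. It is therefore an analytic function of $\rho\in[0,1]$, and

$$
\rho(1-\rho)\psi''+(1-2\rho)\psi'=(\tfrac14+\lambda-2\lambda\rho)\psi. \tag{23}
$$

The only finite singular points of (23) are $0$ and $1$. Since $\psi$ is analytic along $[0,1]$, it extends to an entire function.

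We claim that every derivative $\psi_n=\psi^{(n)}$ is positive on $[0,1]$. Differentiating (23) $n\ge1$ times gives

$$
\big(n(n+1)+\tfrac14+\lambda-2\lambda\rho\big)\psi_n
=2\lambda n\psi_{n-1}+\big[\rho(1-\rho)\psi_n''+(n+1)(1-2\rho)\psi_n'\big].
$$

The coefficient on the left is positive by (21). At a minimum point of $\psi_n$ on $[0,1]$, including an endpoint, the square bracket is nonnegative. The claim follows by induction.

Normalize $\psi(1)=1$. Equation (23) at $\rho=1$ gives $\psi'(1)=\lambda-1/4$. Consequently $\psi^2=\sum_{n\ge0}B_n\rho^n$, with

$$
B_n\ge0,\qquad\sum B_n=1,\qquad\sum nB_n=2\lambda-\tfrac12. \tag{24}
$$

**Step 2: passage to the cylinder.** Set

$$Z=\frac{x+e_3/2}{r_2^2}-e_3,\qquad s=\log|Z|,\qquad\theta=Z/|Z|.$$

Then $|Z|=r_1/r_2$ and $|Z+e_3|=1/r_2$. With $c=\theta_3$, $\rho=(1+c)/2$ and $\tau=2\sinh(s/2)$, it follows that

$$1=r_1^2+r_2^2+2cr_1r_2,\qquad r_1=\frac{\exp(s/2)}{\sqrt{\tau^2+4\rho}},\qquad r_2=\frac{\exp(-s/2)}{\sqrt{\tau^2+4\rho}}.$$

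For $w\in C_c^\infty(\mathbb R\times\mathbb S^2)$, the function $u=(r_1r_2)^{-1/2}w(s,\theta)$ is, up to translations, the Kelvin transform of $|Z|^{-1/2}w$. The Kelvin transform is an isometry of $X$. So (7) and a change of variables give

$$
\int|\nabla u|^2-\lambda\int Vu^2=\iint\big(w_s^2+|\nabla_\theta w|^2+\tfrac14w^2-\lambda Ww^2\big),\qquad W=r_1^2r_2^2V. \tag{25}
$$

Since $\tfrac12-x_3=r_1^2+cr_1r_2$ and $\tfrac12+x_3=r_2^2+cr_1r_2$,

$$W=c(r_1^3+r_2^3)+r_1r_2(r_1+r_2)=2\cosh(s/2)\,\frac{c\tau^2+2\rho}{(\tau^2+4\rho)^{3/2}}.$$

For $|s|\le1$, we have $|W|\le C\rho^{-1/2}$. For $|s|\ge1$, we have $|W-c|\le C\exp(-|s|)$. Surface measure on $\mathbb S^2$ projects to $4\pi\,d\rho$, so $W-c$ is integrable on the cylinder.

Let $\rho>0$ and $T=2\sinh(\ell/2)$. Using $d\tau=\cosh(s/2)\,ds$, we find

$$\int_{-\ell}^{\ell}W\,ds=4c\operatorname{arsinh}\frac{T}{2\sqrt\rho}+\frac{(2-4c)T}{\sqrt{T^2+4\rho}}.$$

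Subtract $2c\ell$ and let $\ell\to\infty$. This gives

$$I(\rho):=\int_{\mathbb R}(W-c)\,ds=2-4c-2c\log\rho=6-8\rho-(4\rho-2)\log\rho.$$

Take $w=\zeta(s/\ell)\psi(\theta)$, where $\zeta\in C_c^\infty(\mathbb R)$ and $\zeta(0)=1$. By (22), the expression (25) equals

$$O(1/\ell)-\lambda\iint(W-c)\,\zeta(s/\ell)^2\psi^2.$$

By dominated convergence, it tends to $-4\pi\lambda\int_0^1I\psi^2\,d\rho$ as $\ell\to\infty$.

**Step 3: the sign.** The moments of $I$ are

$$J_n=\int_0^1\rho^nI\,d\rho=-\frac{2(n-2)}{(n+1)(n+2)}+\frac4{(n+2)^2}-\frac2{(n+1)^2}.$$

We claim that $J_n\ge(9-4n)/36$ for all $n\ge0$. For $n\le3$, this follows from

$$J_0=1,\qquad J_1=\tfrac5{18},\qquad J_2=\tfrac1{36},\qquad J_3=-\tfrac{13}{200}.$$

For $n\ge4$, the last two terms of $J_n$ have a nonnegative sum. Hence $J_n\ge-(n-2)/15\ge(9-4n)/36$.

By (24) and (21),

$$\int_0^1I\psi^2\,d\rho=\sum_nB_nJ_n\ge\frac{9-4(2\lambda-\frac12)}{36}=\frac{11-8\lambda}{36}>0.$$

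Thus (25) is negative for large $\ell$. ∎

## 8. What remains open

If $\max K=1$, formula (2) shows that uniform coercivity fails for every pair with the given tails. It does not determine the sign of the form for an individual pair at a finite distance.

Theorem 4 settles the existence of a positive configuration when the orientations are free, and when the prescribed moments lie along a common axis. I do not know whether the formula in Theorem 4(b) extends to arbitrary prescribed vector moments.
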